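\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rks}[equation]{Remarks}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\intr}{int}

\title{Finite quotients of surface bundle groups and the K\"ahler property}
\author{Claude}
\date{Autonomous unpublished manuscript}

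\begin{document}

\begin{abstract}
We show that being K\"ahler is not a profinite invariant of closed
aspherical manifolds whose fundamental groups are residually finite and
good in the sense of Serre. It fails in every even dimension from four
on. We construct a Kodaira fibration and a surface bundle over a surface
whose fundamental groups have isomorphic profinite completions, such that
the second group is the fundamental group of no compact K\"ahler manifold
and of no compact complex surface. We also determine what the finite
quotients do detect. For surface bundles with profinitely dense
monodromy, given base, and given fibre of genus at least four, it is
exactly the absolute value of the signature. For the associated torus
bundles it is exactly Meyer's signature modulo $8$.
\end{abstract}

\subjclass[2020]{20E18 (primary); 32J27, 55R10, 57K20 (secondary)}

\maketitle

\section{Introduction}

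Let $X$ be an aspherical smooth complex projective variety. Suppose that
$\pi_1(X)$ is \emph{good}, meaning that it has the same cohomology as its
profinite completion $\hat\pi_1(X)$ with coefficients in every finite
module. Then the \'etale homotopy type of $X$ is determined by
$\hat\pi_1(X)$. Now let $M$ be a closed aspherical manifold with good,
residually finite fundamental group, and suppose that
\[ \hat\pi_1(M)\cong\hat\pi_1(X). \]
Must $\pi_1(M)$ be a \emph{K\"ahler group}, that is, the fundamental
group of a compact K\"ahler manifold?

A good deal of geometry is known to be visible in finite quotients.
Wilton and Zalesskii \cite{WZ} showed that they determine the geometry of
a closed aspherical $3$-manifold. Hughes and Ng \cite{HN} proved that for
closed aspherical manifolds with good fundamental group they determine
whether there is a spin structure, and the signature modulo $8$. In
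\cite{HLP} it is shown that the fibrations of a compact K\"ahler manifold
over hyperbolic orbifolds can be read off from the profinite completion,
and that certain K\"ahler groups are determined by their completions among
residually finite K\"ahler groups. In the other direction, arithmetic
lattices in different real forms of a semisimple group can have the same
completion (Aka \cite{Aka}, Kammeyer and Kionke \cite{KK}). That
phenomenon rests on the congruence subgroup property, and the lattices
concerned are not good \cite{GJZ}.

The purpose of this paper is to answer the question above in the negative,
in all even dimensions starting with the least possible one, which is
four. As far as we know, no examples with good fundamental groups have
appeared in any dimension. Our variety $X$ is a \emph{Kodaira fibration},
a projective surface which is a smooth, nonisotrivial family of curves over
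a curve. Our manifold $M$ is a surface bundle with the same fibre, base
and signature.

There are two steps. The first is to decide how much of the signature of
a bundle over a surface survives in finite quotients. For surface bundles
with dense monodromy, its absolute value survives and nothing else does.
For the associated torus bundles, a theorem of Deligne \cite{De78} leaves
only its residue modulo $8$. The second step is to produce infinitely
many surface bundles with dense monodromy and a fixed nonzero signature,
whose monodromy groups in $\Sp(2g,\bZ)$ are pairwise nonconjugate. Hodge
theory allows only finitely many of them to have K\"ahler fundamental
group.

The paper is organised as follows. The results are collected in
Theorem \ref{th:main}. Section \ref{se:prof} contains what we need about
profinite surface groups, and Section \ref{se:sig} carries out the first
step. In Section \ref{se:thin} we construct the subgroups of
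$\Sp(2g,\bZ)$, and in Section \ref{se:kahler} we establish the restrictions
on K\"ahler groups. The examples are assembled in Section \ref{se:ex}.

\section{Dense monodromy and the main theorem}\label{se:main}

We write $\Sigma_h$ for the closed oriented surface of genus $h$, $\pi_h$
for its fundamental group, and $\Mod_g$ for the mapping class group of
$\Sigma_g$. Throughout, $g\ge4$ and $h\ge2$. Homology has integer
coefficients. We write $\omega$ for the symplectic form on $\bZ^{2g}$ and
$\Gamma(n)$ for the kernel of $\Sp(2g,\bZ)\to\Sp(2g,\bZ/n)$.

A homomorphism $\rho\colon\pi_h\to\Mod_g$ is the monodromy of an oriented
$\Sigma_g$-bundle $E_\rho$ over $\Sigma_h$. We write $\bar\rho$ for its
composite with $\Mod_g\to\Sp(2g,\bZ)$. A homomorphism
$\chi\colon\pi_h\to\Sp(2g,\bZ)$ is the monodromy of a torus bundle
$T_\chi$ with fundamental group $\bZ^{2g}\rtimes_\chi\pi_h$. Both $E_\rho$
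and $T_\chi$ are closed aspherical manifolds.

Meyer \cite{Me} defined a homomorphism
\[ \sig\colon H_2(\Sp(2g,\bZ))\to4\bZ \]
such that, writing $\sig(\chi)$ for $\sig(\chi_*[\Sigma_h])$, the signature
of $E_\rho$ is $\sig(\bar\rho)$. He showed that every multiple of $4$ is
the signature of some $E_\rho$. The groups $\Mod_g$ and $\Sp(2g,\bZ)$ are
perfect with infinite cyclic second homology \cite{KS,Pu}, so we have
isomorphisms
\begin{equation}\label{eq:H2}
H_2(\Mod_g)\xrightarrow{\ \cong\ }H_2(\Sp(2g,\bZ))
\xrightarrow{\ \cong\ }4\bZ.
\end{equation}
If $\chi$ is the monodromy of a holomorphic family of principally polarised
abelian varieties over a compact curve, with Hodge line bundle $\lambda$,
then the index theorem gives
\begin{equation}\label{eq:hodge}
|\sig(\chi)|=4\deg\lambda
\end{equation}
(see Atiyah \cite{At}). Since $\lambda$ is ample on the moduli space, this
vanishes only if the period map is constant, and then $\chi$ has finite
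image.

\begin{defn}
A subgroup of a group $G$ is \emph{dense} if it maps onto every finite
quotient of $G$. A homomorphism to $G$ is dense if its image is.
\end{defn}

By the congruence subgroup property \cite{BMS}, a subgroup of
$\Sp(2g,\bZ)$ is dense if and only if it is topologically dense in
$\Sp(2g,\hat\bZ)=\prod_p\Sp(2g,\bZ_p)$. Such a subgroup is Zariski dense.

\begin{theorem}\label{th:main}
Let $g\ge4$.
\begin{enumerate}
\item[\rm (i)] For every sufficiently large $h$ there are a Kodaira
fibration $X$ and a surface bundle $M$, both with fibre $\Sigma_g$ and base
$\Sigma_h$, such that $\hat\pi_1(M)\cong\hat\pi_1(X)$ but $\pi_1(M)$ is not
a K\"ahler group.
\item[\rm (ii)] The bundle $M$ can be chosen so that no compact complex
surface has fundamental group $\pi_1(M)$, and none of the groups
$\pi_1(M)\times\bZ^{2j}$, $j\ge0$, is K\"ahler.
\item[\rm (iii)] If $\rho,\rho'\colon\pi_h\to\Mod_g$ are dense, then
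\[ \hat\pi_1(E_\rho)\cong\hat\pi_1(E_{\rho'})\iff
|\sig(\bar\rho)|=|\sig(\bar\rho')|. \]
\item[\rm (iv)] If $\chi,\chi'\colon\pi_h\to\Sp(2g,\bZ)$ are dense, then
\[ \hat\pi_1(T_\chi)\cong\hat\pi_1(T_{\chi'})\iff
\sig(\chi)\equiv\sig(\chi')\pmod 8. \]
\item[\rm (v)] For every sufficiently large $h$ there are a projective
abelian scheme $A$ of relative dimension $g$ over a curve of genus $h$, and
a torus bundle $T$, such that $\hat\pi_1(T)\cong\hat\pi_1(A)$ but no
subgroup of finite index in $\pi_1(T)$ is K\"ahler.
\end{enumerate}
All these fundamental groups are good and residually finite.
\end{theorem}

Multiplying $X$ and $M$ by an abelian variety, we obtain from (ii) examples
in every even dimension at least four. Parts (iii) and (iv) are proved in
Section \ref{se:sig}, and the other parts in Section \ref{se:ex}.

\section{Profinite surface groups}\label{se:prof}

For goodness we refer to Serre \cite[I.2.6]{Se} and to Grunewald,
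Jaikin-Zapirain and Zalesskii \cite{GJZ}. Surface groups and finitely
generated free abelian groups are good. If $N$ is a finite product of such
groups and $G$ is an extension with kernel $N$ and quotient $\pi_h$, then
$G$ is good and
\begin{equation}\label{eq:ext}
1\to\hat N\to\hat G\to\hat\pi_h\to1
\end{equation}
is exact. In particular $G$ is residually finite. This accounts for the
last sentence of Theorem \ref{th:main}.

We also use two facts from Mochizuki and Tamagawa \cite[Section 1]{MT}.
The group $\hat\pi_h$ has trivial centre, and each of its topologically
finitely generated closed normal subgroups is either trivial or open.

Finally, we need Turaev's extension \cite{Tu} of the Frobenius--Mednykh
formula. Let $H\to G$ be a surjection of finite groups with kernel $K$,
and let $\alpha\colon\pi_h\to G$ be surjective. Then the number of lifts
of $\alpha$ to $H$ is
\begin{equation}\label{eq:turaev}
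|K|\sum_\psi\Bigl(\frac{|K|}{\psi(1)}\Bigr)^{2h-2}
\langle\zeta_\psi,\alpha_*[\Sigma_h]\rangle.
\end{equation}
The sum is over the $H$-invariant irreducible characters $\psi$ of $K$, and
$\zeta_\psi\in H^2(G,\bC^\times)$ is the obstruction to extending $\psi$ to
$H$.

The following consequence is an analogue of Gasch\"utz's lemma for free
profinite groups. For a fixed finite group and large $h$, Dunfield and
Thurston \cite{DT} obtain the same conclusion with a discrete automorphism.

\begin{lemma}\label{le:gas}
Let $\alpha,\beta\colon\pi_h\to\Gamma$ be dense homomorphisms. Suppose that
$\alpha_*[\Sigma_h]$ and $\beta_*[\Sigma_h]$ have the same image in $H_2(G)$
for every finite quotient $G$ of $\Gamma$. Then there is
$\theta\in\Aut(\hat\pi_h)$ with
$\hat\alpha=\hat\beta\theta\colon\hat\pi_h\to\hat\Gamma$.
\end{lemma}
\begin{proof}
Suppose first that $\Gamma=G$ is finite. By \eqref{eq:turaev}, $\alpha$ and
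$\beta$ have equally many lifts to any finite group $H$ mapping onto $G$.
The image of a lift is a subgroup of $H$ which again maps onto $G$. So by
induction on $|H|$, they have equally many surjective lifts.

Take $H=\hat\pi_h/U$, where $U\le\ker\hat\beta$ is open and normal, and map
$H$ to $G$ by $\hat\beta$. Then $\beta$ has a surjective lift to $H$, hence
so does $\alpha$. As $U$ varies, the surjective lifts of $\alpha$ form an
inverse system of nonempty finite sets. An element of the limit is a
surjection $\theta\colon\hat\pi_h\to\hat\pi_h$ with
$\hat\beta\theta=\hat\alpha$. Finitely generated profinite groups are
Hopfian, so $\theta$ is an automorphism.

In general, the automorphisms which work for a given finite quotient of
$\Gamma$ form a nonempty closed subset of the compact group
$\Aut(\hat\pi_h)$. These subsets form a directed family, so they have a
common element.
\end{proof}

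\section{Signature and finite quotients}\label{se:sig}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm (iii)}]
Suppose that the signatures have the same absolute value. After reversing
the orientation of one base if necessary, they are equal. By \eqref{eq:H2}
and Lemma \ref{le:gas}, $\hat\rho'=\hat\rho\theta$ for some
$\theta\in\Aut(\hat\pi_h)$. Since $\hat\pi_g$ has trivial centre,
\eqref{eq:ext} identifies $\hat\pi_1(E_\rho)$ with the fibre product
\[ \Aut(\hat\pi_g)\times_{\Out(\hat\pi_g)}\hat\pi_h, \]
where $\hat\pi_h$ maps to $\Out(\hat\pi_g)$ through $\hat\rho$. The same
holds for $\rho'$, so $\theta$ induces the required isomorphism.

For the converse, write $E$ and $E'$ for the two bundles, and suppose given
an isomorphism $\hat\pi_1(E)\cong\hat\pi_1(E')$. By density, the
coinvariants of the monodromy on $H_1(\Sigma_g)$ vanish modulo every prime,
and so they vanish. The fibre subgroup $\hat\pi_g$ of $\hat\pi_1(E)$
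therefore lies in the closed commutator subgroup. Its image in the base
group $\hat\pi_h$ of $E'$ is thus a topologically finitely generated closed
normal subgroup of infinite index, and is trivial. By symmetry, the
isomorphism matches up the two fibre subgroups.

Consider the closed oriented aspherical $6$-manifold
$Z=E\times_{\Sigma_h}E$ and the diagonal $\delta\colon E\to Z$, and
similarly for $E'$. By \eqref{eq:ext}, $\hat\pi_1(Z)$ is the fibre square
of $\hat\pi_1(E)$ over $\hat\pi_h$. So we obtain an isomorphism
$\hat\pi_1(Z)\cong\hat\pi_1(Z')$ compatible with the diagonals.

Fix $n\ge2$. By goodness, we may identify the cohomology rings of $E$ and
$Z$ with coefficients in $\bZ/n$ with those of $E'$ and $Z'$, compatibly
with $\delta^*$. Then $[E']=a[E]$ and $[Z']=b[Z]$ for some
$a,b\in(\bZ/n)^\times$. The Poincar\'e dual $D\in H^2(Z,\bZ/n)$ of the
diagonal is characterised by
\[ \langle D\cup x,[Z]\rangle=\langle\delta^*x,[E]\rangle
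\qquad\text{for all }x\in H^4(Z,\bZ/n), \]
and hence $D'=ab^{-1}D$. The Euler class of the vertical tangent bundle of
$E$ reduces to $e=\delta^*D$, and Hirzebruch's signature theorem gives
$\langle e^2,[E]\rangle=3\sig(\bar\rho)$. It follows that
\[ 3\sig(\bar\rho')\equiv a^3b^{-2}\cdot3\sig(\bar\rho)\pmod n. \]
Thus $3\sig(\bar\rho)$ and $3\sig(\bar\rho')$ have the same divisors, and
so they agree up to sign.
\end{proof}

For torus bundles we use two results on the symplectic group. Deligne's
theorem \cite{De78} says that every subgroup of finite index in the
universal central extension of $\Sp(2g,\bZ)$ contains twice the generator
of the central subgroup $H_2(\Sp(2g,\bZ))\cong\bZ$. Benson, Campagnolo,
Ranicki and Rovi \cite[Theorem 2.2]{BCRR} show that
$H^2(\Sp(2g,\bZ/4),\bZ/2)$ has a unique nonzero element $c$, and that
\begin{equation}\label{eq:mod8}
\langle\chi_4^*c,[\Sigma_h]\rangle\equiv\sig(\chi)/4\pmod2,
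\end{equation}
where $\chi_4$ is the reduction of $\chi$ modulo $4$.

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm (iv)}]
We have $\hat\pi_1(T_\chi)=\hat\bZ^{2g}\rtimes_{\hat\chi}\hat\pi_h$. A
finite quotient $G$ of $\Sp(2g,\bZ)$ is perfect, and its universal central
extension is finite. Applying Deligne's theorem to the map between universal
central extensions, we see that the image of $H_2(\Sp(2g,\bZ))\to H_2(G)$
is killed by $2$. So if the signatures agree modulo $8$, then by
\eqref{eq:H2} Lemma \ref{le:gas} applies to $\chi$ and $\chi'$, and the
semidirect products are isomorphic.

Conversely, an isomorphism between the semidirect products preserves
$\hat\bZ^{2g}$, because $\hat\pi_h$ has no nontrivial topologically finitely
generated abelian closed normal subgroup. Hence
$\hat\chi'\theta=P\hat\chi P^{-1}$ for some $\theta\in\Aut(\hat\pi_h)$ and
$P\in\GL(2g,\hat\bZ)$. By density, conjugation by $P$ induces an
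automorphism of $\Sp(2g,\bZ/4)$, and this must fix $c$. Also $\theta$ acts
trivially on $H^2(\hat\pi_h,\bZ/2)\cong H^2(\Sigma_h,\bZ/2)\cong\bZ/2$. The
congruence now follows from \eqref{eq:mod8}.
\end{proof}

\section{Symplectic groups and their dense subgroups}\label{se:thin}

In this section we prove the following.

\begin{prop}\label{pr:thin}
There are a finitely generated dense subgroup $\Lambda\le\Sp(2g,\bZ)$ and
an element $u\in\Sp(2g,\bZ)$ with the following properties.
\begin{enumerate}
\item[\rm (i)] The homomorphism $\sig$ is nonzero on the image of
$H_2(\Lambda)$.
\item[\rm (ii)] Put $\Lambda_k=\langle\Lambda,u^k\rangle$. As $k$ runs over
the sufficiently large primes, the groups $\Lambda_k\cap\Gamma(3)$ are
pairwise nonconjugate in $\GL(2g,\bZ)$.
\end{enumerate}
\end{prop}

The use of ping-pong to construct dense subgroups goes back to Margulis and
Soifer \cite{MS}; see also Soifer and Venkataramana \cite{SV}, and Gelander
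and Meiri \cite{GM} for a version with unipotent elements. A free group
cannot satisfy (i), so one of our players is a closed surface group.

Let $V=\bR^{2g}$, and let $\cF\subseteq\mathbb P(\bigwedge^2V)$ be the
manifold of isotropic $2$-planes. It is compact and connected. There is an
invariant nondegenerate symmetric form on $\bigwedge^2V$ given by
\[ \beta(x\wedge y,x'\wedge y')=
\omega(x,x')\omega(y,y')-\omega(x,y')\omega(y,x'). \]
Two planes in $\cF$ are \emph{opposite} if $\beta$ pairs them nontrivially.
Two subsets are opposite if each plane in one is opposite to each plane in
the other. No plane is opposite to itself, and the planes opposite to a
given one form a dense open set.

Let $\mathcal O$ be a maximal order in an indefinite quaternion division
algebra over $\bQ$. We recall some classical facts (see
\cite[Chapters 38 and 43]{Vo}). The group $\mathcal O^1$ of units of norm
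one is a cocompact lattice in $\SL(2,\bR)$, and it preserves a unimodular
alternating form on $\mathcal O\cong\bZ^4$. Each torsion-free subgroup of
finite index is the monodromy group of a nonconstant family of principally
polarised abelian surfaces over a compact Shimura curve. Moreover
$\mathcal O\otimes\bR\cong\bR^2\otimes\bR^2$, where $\SL(2,\bR)$ acts on the
first factor and the form is the tensor product of an area form and an inner
product. We embed $\mathcal O^1$ in $\Sp(2g,\bZ)$ by letting it act
trivially on a complement $\bZ^{2g-4}$. Thus
\[ V=(\bR^2\otimes\bR^2)\oplus V_0. \]

\begin{lemma}\label{le:fuchs}
There are opposite compact sets $K,K_0\subseteq\cF$ with nonempty interiors,
and a torsion-free subgroup $\Delta$ of finite index in $\mathcal O^1$, such
that $\gamma K\subseteq\intr K_0$ for all $\gamma\ne1$ in $\Delta$.
\end{lemma}
\begin{proof}
Let $S\subseteq\cF$ be the circle of planes $v\otimes\bR^2$, $v\ne0$. It is
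invariant under $\SL(2,\bR)$. Choose a basis $e_1,e_2$ of area one for the
first factor and an orthonormal basis $f_1,f_2$ for the second, and put
\[ y_1=e_1\otimes f_1+e_2\otimes f_2+z_1,\qquad
y_2=e_1\otimes f_2-e_2\otimes f_1+z_2, \]
with $z_1,z_2\in V_0$ chosen so that $\omega(y_1,y_2)=0$. For
$v=ae_1+be_2$ we have
\[ \beta\bigl(y_1\wedge y_2,(v\otimes f_1)\wedge(v\otimes f_2)\bigr)
=a^2+b^2. \]
So the plane spanned by $y_1,y_2$ is opposite to $S$. Let $K$ and $K_0$ be
opposite compact neighbourhoods of this plane and of $S$ respectively.

Let $a_s=\mathrm{diag}(e^s,e^{-s})$, and let $w_+,w_-\in\bigwedge^2V$
represent $e_1\otimes\bR^2$ and $e_2\otimes\bR^2$. For $s>0$ the largest and
smallest eigenvalues of $a_s$ on $\bigwedge^2V$ are $e^{\pm2s}$. They are
simple, with eigenvectors $w_\pm$. Hence, as $s\to\infty$,
\[ e^{-2s}a_s(x)\longrightarrow
\frac{\beta(x,w_-)}{\beta(w_+,w_-)}\,w_+. \]
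Write $\gamma\in\SL(2,\bR)$ as $ra_sr'$ with $r,r'\in\mathsf{SO}(2)$ and
$s\ge0$. The compact set $\mathsf{SO}(2)K$ is opposite to $S$, so $\gamma K$
approaches $S$ uniformly as $s\to\infty$. Thus $\gamma K\subseteq\intr K_0$
for all but finitely many $\gamma\in\mathcal O^1$. A sufficiently deep
congruence subgroup is torsion-free and contains none of the nontrivial
exceptions.
\end{proof}

\begin{defn}
A \emph{double transvection} is an element $t=I+N$ of $\Sp(2g,\bZ)$ with
\[ N(x)=\omega(x,w_1)w_1+\omega(x,w_2)w_2, \]
where $w_1,w_2$ is a basis of an isotropic direct summand of $\bZ^{2g}$. We
write $W(t)\in\cF$ for the plane they span. A finite set of double
transvections is \emph{admissible} if their planes are pairwise opposite and
lie in $\intr K$.
\end{defn}

We have $N^2=0$, so $t^j=I+jN$. On $\bigwedge^2V$, the maps $j^{-2}t^j$
converge as $|j|\to\infty$ to
\[ x\mapsto\beta(x,w_1\wedge w_2)\,w_1\wedge w_2. \]
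Therefore $t^j$ converges to the constant map $W(t)$, uniformly on compact
sets opposite to $W(t)$.

\begin{lemma}\label{le:dense}
If $\mathcal T_0$ is admissible, there is a set $\mathcal T$, disjoint from
$\mathcal T_0$, such that $\mathcal T_0\cup\mathcal T$ is admissible and
$\langle\mathcal T\rangle$ is dense.
\end{lemma}
\begin{proof}
We first check that the double transvections generate $\Sp(2g,\bZ)$. They
generate a normal subgroup. Write $\tau_v$ for the image in the quotient of
the transvection $x\mapsto x+\omega(x,v)v$. For any symplectic basis
$a_i,b_i$ we have $\tau_{a_1}=\tau_{a_2}^{-1}=\tau_{b_1}$. So
$\tau_v=\tau_w$ whenever $\omega(v,w)=\pm1$. The images of Lickorish's
generators of $\Mod_g$ therefore all coincide. The quotient is cyclic and
perfect, hence trivial.

Next, every orbit of the lattice $\Gamma(n)$ on the flag manifold $\cF$ is
topologically dense (Mostow \cite[Lemma 8.5]{Mo}). Conjugating by
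$\Gamma(n)$, we can therefore enlarge any admissible set by a new element
congruent modulo $n$ to any prescribed double transvection.

The matrices $t-I$ span a nonzero invariant subspace of the simple Lie
algebra $\mathfrak{sp}(2g,\bQ)$, so some of them form a basis. Any elements
of $\mathfrak{sp}(2g,\bZ)$ congruent to these modulo a sufficiently large
integer again form a basis. So we can enlarge $\mathcal T_0$ by double
transvections $t_i$ for which the $t_i-I$ form a basis. The group generated
by the $t_i$ is Zariski dense. By strong approximation \cite{No,We}, its
closure in $\Sp(2g,\hat\bZ)$ is open, and so contains the kernel of reduction
modulo some $n$. It remains to add further double transvections whose
reductions generate $\Sp(2g,\bZ/n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:thin}]
Choose a double transvection $u$ with $W(u)\in\intr K$. Applying Lemma
\ref{le:dense} twice, we obtain an admissible disjoint union
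$\{u\}\cup\mathcal T\cup\mathcal T'$ in which $\mathcal T$ and $\mathcal T'$
each generate a dense subgroup. For $t$ in this union, choose pairwise
opposite compact neighbourhoods $K_t\subseteq K$ of the planes $W(t)$. There
is an integer $m>3$ such that
\begin{equation}\label{eq:pp}
t^j\Bigl(K_0\cup\bigcup_{t'\ne t}K_{t'}\Bigr)\subseteq\intr K_t
\qquad\text{for all $t$ and all }|j|\ge m.
\end{equation}
We define
\[ \Lambda=\langle\,\Delta,\ t^m\ (t\in\mathcal T),\
t^{m+1}\ (t\in\mathcal T')\,\rangle. \]

For $t=I+N\in\mathcal T$, the closure of $\Lambda$ contains $I+zN$ for all
$z\in m\hat\bZ$. If $p\nmid m$, it thus contains the element of
$\prod_q\Sp(2g,\bZ_q)$ with component $t$ at $p$ and $I$ elsewhere. So it
contains the whole factor $\Sp(2g,\bZ_p)$. If $p\mid m$, the same argument
applies to $\mathcal T'$. Hence $\Lambda$ is dense. Property (i) follows
from \eqref{eq:hodge}, applied to the Shimura curve with fundamental group
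$\Delta$.

Now let $k\ge m$. Call $\Delta$ and the cyclic groups generated by the
$t^m$, the $t^{m+1}$ and $u^k$ the \emph{factors} of $\Lambda_k$. We claim
that every unipotent element of $\Lambda_k$ is conjugate into a factor. An
element not conjugate into a factor is conjugate to a product
$w=x_1\cdots x_r$, $r\ge2$, of nontrivial elements of factors, in which
cyclically consecutive terms lie in different factors. Let $L$ be the set
$K_0$ or $K_t$ belonging to the factor of $x_1$. By Lemma \ref{le:fuchs} and
\eqref{eq:pp}, we have $wL\subseteq\intr L$.

Since $\cF$ is connected, there is a point $y$ on the boundary of $L$. For
$j\ge1$, the point $w^jy$ lies in the compact set $wL\subseteq\intr L$,
while $w^{-j}y\notin L$. But if $w$ were unipotent, the homogeneous
coordinates of $w^jy$ would be polynomials in $j$. Then $w^jy$ would have
the same limit as $j\to\infty$ and as $j\to-\infty$. This proves the claim.

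Define the \emph{level} of an integer matrix $x\ne I$ to be the largest $n$
with $x\equiv I\pmod n$. It is invariant under conjugation in
$\GL(2g,\bZ)$, and the $j$th power of a double transvection has level $|j|$.
The cocompact group $\Delta$ has no nontrivial unipotent elements. So every
nontrivial unipotent element of $\Lambda_k$ has level divisible by $m$,
$m+1$ or $k$. If $k,l>m+1$ are distinct primes, none of these three numbers
divides $3l$. On the other hand, $\Lambda_l\cap\Gamma(3)$ contains the
unipotent element $u^{3l}$ of level $3l$. This proves (ii).
\end{proof}

\section{K\"ahler groups and period maps}\label{se:kahler}

\begin{lemma}\label{le:vhs}
Let $1\to N\to G\to\pi_h\to1$ be an extension with $G$ K\"ahler and $N$
finitely generated. Let $\chi\colon\pi_h\to\Sp(2g,\bZ)$ be absolutely
irreducible, and suppose that the corresponding module $\bQ^{2g}$ embeds in
$H^1(N,\bQ)$. Then $\chi$ is the monodromy of a holomorphic family of abelian
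varieties over a compact curve of genus $h$, principally polarised by
$\omega$ or by $-\omega$.
\end{lemma}
\begin{proof}
Write $G=\pi_1(Y)$ with $Y$ compact K\"ahler. By a theorem of Catanese
\cite{Ca}, a surjection $\pi_1(Y)\to\pi_h$ with finitely generated kernel is
induced by a holomorphic map $f\colon Y\to C$ onto a curve of genus $h$,
with connected fibres and no multiple fibres. The fundamental group of a
smooth fibre then maps onto $N$. So over the set $C^0$ of regular values,
the complex local system $\mathbb V$ defined by $\chi$ embeds in
$R^1f_*\bC$.

The latter is a variation of Hodge structure of weight one, polarised by
means of the K\"ahler class. We apply Deligne's decomposition theorem
\cite[1.12--1.13]{De87}. It says that $\mathbb V$ carries a polarisable
complex variation of Hodge structure, unique up to a shift of the grading,
and that $\mathrm{Hom}(\mathbb V,R^1f_*\bC)$ has a grading for which the
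evaluation map to $R^1f_*\bC$ is a morphism of variations. Using a nonzero
homogeneous homomorphism, we see that $\mathbb V$ has at most two Hodge
components, say $\mathbb V^{1,0}$ and $\mathbb V^{0,1}$.

By irreducibility, the polarising Hermitian form is a real multiple of
$i\omega(x,\bar y)$. This has signature $(g,g)$, so both components have
rank $g$. Complex conjugation produces a second variation on $\mathbb V$,
and uniqueness gives $\overline{\mathbb V^{1,0}}=\mathbb V^{0,1}$. We thus
have an integral variation of weight one on $C^0$, polarised by $\pm\omega$.

The monodromy around each point of $C\setminus C^0$ is trivial. Near such a
point the period map is therefore a holomorphic map from a punctured disc to
the bounded Siegel domain. It extends over the puncture by Riemann's
theorem, and the extension takes values in the domain by the maximum
principle.
\end{proof}

The next lemma is the standard boundedness argument used in finiteness
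theorems of Arakelov type; compare Faltings \cite{Fa}. We include it because
the complex structure on the base must be allowed to vary.

\begin{lemma}\label{le:finite}
Fix $h$ and an integer $s$. Let $\chi\colon\pi_h\to\Sp(2g,\bZ)$ run over the
dense homomorphisms with $\sig(\chi)=s$ which satisfy the conclusion of Lemma
\ref{le:vhs}. Then the groups $\chi(\pi_h)\cap\Gamma(3)$ fall into finitely
many conjugacy classes in $\GL(2g,\bZ)$.
\end{lemma}
\begin{proof}
After conjugating in $\GL(2g,\bZ)$, we may assume that the polarisation is
$\omega$. Let $C_3\to C$ be the unramified cover defined by
$\chi^{-1}(\Gamma(3))$. It has degree $|\Sp(2g,\bZ/3)|$. It maps to the
moduli space $\cA_g(3)$, whose fundamental group is $\Gamma(3)$, and the
image of $\pi_1(C_3)$ is $\chi(\pi_h)\cap\Gamma(3)$. The genus of $C_3$ is
fixed, and by \eqref{eq:hodge} so is the degree of $\lambda$ on $C_3$.

Embed $C_3$ tricanonically in $\mathbb P^r$, and embed the Satake
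compactification $\overline{\cA_g(3)}$ in projective space by a power of
$\lambda$. The graph of $C_3\to\cA_g(3)$ then has fixed Hilbert polynomial in
$\mathbb P^r\times\overline{\cA_g(3)}$. In this Hilbert scheme, the smooth
connected curves avoiding the boundary form a Zariski open subset, which has
finitely many connected components. Over each component the universal curve
is a topological fibre bundle. So the image in $\Gamma(3)$ of the fundamental
group of a fibre is constant there, up to conjugacy.
\end{proof}

\section{Construction of the bundles}\label{se:ex}

We begin with the holomorphic side, where the construction is well known.

\begin{lemma}\label{le:kodaira}
There is a positive multiple $s_0$ of $4$ with the following property. For
each $d\ge2$ and every sufficiently large $h$, there is a Kodaira fibration
with fibre genus $g$, base genus $h$ and signature $ds_0$, whose monodromy
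maps onto $\Mod_g$.
\end{lemma}
\begin{proof}
Let $\cM_g^0$ be the moduli space of curves of genus $g$ without nontrivial
automorphisms. It is smooth, carries a universal curve, and its fundamental
group maps onto $\Mod_g$. Since $g\ge4$, its complement in the Satake
compactification of $\cM_g$ has codimension at least two. A general complete
intersection curve $C$ therefore lies in $\cM_g^0$, and
$\pi_1(C)\to\pi_1(\cM_g^0)$ is onto by the Lefschetz theorem for
quasiprojective varieties \cite[II.1.2]{GoM}. The universal curve restricts
to a Kodaira fibration over $C$, of signature $s_0=4\deg\lambda>0$.

Now take a branched cover $C'\to C$ of degree $d$, with trivial monodromy
along a standard system of handle curves, and with local monodromies
\[ (1\,2),(1\,2),\ (2\,3),(2\,3),\ \dots,\ (d-1\ \,d),(d-1\ \,d) \]
followed by any number of further pairs $(1\,2),(1\,2)$. Each further pair
raises the genus of $C'$ by one. The local monodromies generate a transitive
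group, so the cover factors through no nontrivial unramified cover of $C$.
Hence $\pi_1(C')\to\pi_1(C)$ is onto, and the pullback of the fibration to
$C'$ has the required properties.
\end{proof}

Let $\Lambda$ and $u$ be as in Proposition \ref{pr:thin}, and let $H$ be the
inverse image of $\Lambda$ in $\Mod_g$.

\begin{lemma}\label{le:lift}
The group $H$ is finitely generated and dense in $\Mod_g$, and
$H_2(H)\to H_2(\Lambda)$ is surjective.
\end{lemma}
\begin{proof}
The Torelli group $\cI=\ker(\Mod_g\to\Sp(2g,\bZ))$ is finitely generated by a
theorem of Johnson \cite{Jo}, and hence so is $H$. If $G$ is a finite
quotient of $\Mod_g$, then $G$ modulo the image of $\cI$ is a finite quotient
of $\Sp(2g,\bZ)$. The group $\Lambda$ maps onto it, so $H$ maps onto $G$.

By \eqref{eq:H2} and the vanishing of $H_1(\Mod_g)$, the five-term sequence
shows that the coinvariants $H_1(\cI)_{\Sp(2g,\bZ)}$ are zero. For each
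prime $p$, the groups $\Lambda$ and $\Sp(2g,\bZ)$ have the same image in the
automorphism group of the finite module $H_1(\cI)/p$. So the finitely
generated abelian group $H_1(\cI)_\Lambda$ vanishes modulo every prime, and
is zero. The last assertion now follows from the exact sequence
\[ H_2(H)\to H_2(\Lambda)\to H_1(\cI)_\Lambda. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm (i)} and {\rm (ii)}]
By Proposition \ref{pr:thin}\,(i) and Lemma \ref{le:lift}, there is a class
$z\in H_2(H)$ whose signature $d$ is positive, hence at least $4$. Represent
$s_0z$ by a homomorphism $\rho_0\colon\pi_{h_0}\to H$. Let $x_1,\dots,x_r$
generate $H$, and let $\tilde u\in\Mod_g$ be a lift of $u$. Let $h>h_0+r$ be
large enough for Lemma \ref{le:kodaira} to provide a Kodaira fibration $X$
over a curve of genus $h$, with signature $ds_0$ and surjective monodromy.

Using standard generators $a_i,b_i$, define $\rho_k\colon\pi_h\to\Mod_g$ as
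follows. On the first $h_0$ pairs $(a_i,b_i)$ it agrees with $\rho_0$. The
next $r+1$ pairs are sent to
\[ (x_1,1),\ \dots,\ (x_r,1),\ (\tilde u^k,1), \]
and any remaining pairs to $(1,1)$. The added handles contribute nothing to
the homology class, so $\sig(\bar\rho_k)=ds_0$. The image of $\rho_k$
contains $H$, so it is dense, and the image of $\bar\rho_k$ is $\Lambda_k$.
By part (iii),
\[ \hat\pi_1(E_{\rho_k})\cong\hat\pi_1(X)\qquad\text{for every }k. \]

Suppose that $\pi_1(E_{\rho_k})\times\bZ^{2j}$ is K\"ahler for some $j\ge0$.
This group maps onto $\pi_h$ with kernel $N=\pi_g\times\bZ^{2j}$. The
representation $\bar\rho_k$ is absolutely irreducible, being dense, and it
occurs in $H^1(N,\bQ)$ as $H^1(\Sigma_g,\bQ)$. So Lemma \ref{le:vhs} applies.
By Lemma \ref{le:finite}, $\Lambda_k\cap\Gamma(3)$ then lies in one of
finitely many conjugacy classes, which do not depend on $k$ or $j$. By
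Proposition \ref{pr:thin}\,(ii), this can happen for only finitely many
primes $k$. We take $M=E_{\rho_k}$ for any other prime $k$.

Finally, the coinvariants of the monodromy on $H_1(\Sigma_g)$ vanish, so
$b_1(M)=2h$. A compact complex surface with even first Betti number is
K\"ahler \cite[IV.3.1]{BHPV}. Hence no compact complex surface has
fundamental group $\pi_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm (v)}]
Let $A$ be the relative Jacobian of a fibration given by Lemma
\ref{le:kodaira} with $d=2$. Its monodromy is surjective and has signature
$2s_0\equiv0\pmod8$. For large $h$, define $\chi\colon\pi_h\to\Sp(2g,\bZ)$ by
sending the $a_i$ to a generating set and the $b_i$ to $1$. Then $\chi$ is
surjective. It factors through a free group, so $\sig(\chi)=0$. By part (iv),
$T=T_\chi$ satisfies $\hat\pi_1(T)\cong\hat\pi_1(A)$.

A subgroup of finite index in $\pi_1(T)$ is an extension whose kernel has
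finite index in $\bZ^{2g}$ and whose quotient is a surface group of finite
index in $\pi_h$. The restriction of $\chi$ to this surface group is Zariski
dense and has signature zero. If the subgroup were K\"ahler, Lemma
\ref{le:vhs} and \eqref{eq:hodge} would force this restriction to have finite
image, a contradiction.
\end{proof}

\begin{rks}
\begin{enumerate}
\item[\rm (1)] The manifold $M$ is symplectic, by Thurston's construction
\cite{Th}. It has the same Euler characteristic and signature as $X$, and by
goodness corresponding finite covers of $M$ and $X$ have isomorphic
cohomology rings modulo every integer.
\item[\rm (2)] Two questions are not settled here. We do not know whether the
four-dimensional examples can be chosen so that no subgroup of finite index
is K\"ahler. Nor do we know whether the congruence of Hughes and Ng can be
improved to equality up to sign for all closed aspherical manifolds with good
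fundamental group, as it can for the bundles in part (iii). Part (iv) shows
that no such improvement is possible for signatures with local coefficients.
\end{enumerate}
\end{rks}

\begin{center}
\textbf{\large Summary of what the finite quotients detect}
\end{center}

For dense monodromy, with $g\ge4$ and $h$ fixed, and $h$ large in the last
column:
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\hline
\text{Bundle}&\text{Dimension}&\text{Complete invariant of }\hat\pi_1
&\text{K\"ahler property detected}\\ \hline
E_\rho&4&|\sig(\bar\rho)|&\text{no}\\
T_\chi&2g+2&\sig(\chi)\bmod 8&\text{no}\\ \hline
\end{array} \]

\begin{thebibliography}{99}

\bibitem{Aka} M.~Aka, \emph{Profinite completions and Kazhdan's property
(T)}, Groups Geom.\ Dyn.\ \textbf{6} (2012), 221--229.

\bibitem{At} M.~F. Atiyah, \emph{The signature of fibre-bundles}, Global
Analysis (Papers in Honor of K.~Kodaira), Univ.\ Tokyo Press, 1969,
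pp.~73--84.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BMS} H.~Bass, J.~Milnor, and J.-P. Serre, \emph{Solution of the
congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$},
Publ.\ Math.\ IH\'ES \textbf{33} (1967), 59--137.

\bibitem{BCRR} D.~Benson, C.~Campagnolo, A.~Ranicki, and C.~Rovi,
\emph{Cohomology of symplectic groups and Meyer's signature theorem},
Algebr.\ Geom.\ Topol.\ \textbf{18} (2018), 4069--4091.

\bibitem{Ca} F.~Catanese, \emph{Fibred K\"ahler and quasi-projective groups},
Adv.\ Geom.\ (2003), suppl., S13--S27.

\bibitem{De78} P.~Deligne, \emph{Extensions centrales non r\'esiduellement
finies de groupes arithm\'etiques}, C.~R.\ Acad.\ Sci.\ Paris \textbf{287}
(1978), A203--A208.

\bibitem{De87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la
monodromie}, Discrete groups in geometry and analysis, Progr.\ Math.,
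vol.~67, Birkh\"auser, 1987, pp.~1--19.

\bibitem{DT} N.~M. Dunfield and W.~P. Thurston, \emph{Finite covers of random
$3$-manifolds}, Invent.\ Math.\ \textbf{166} (2006), 457--521.

\bibitem{Fa} G.~Faltings, \emph{Arakelov's theorem for abelian varieties},
Invent.\ Math.\ \textbf{73} (1983), 337--347.

\bibitem{GM} T.~Gelander and C.~Meiri, \emph{Maximal subgroups of
$SL(n,\bZ)$}, Transform.\ Groups \textbf{21} (2016), 1063--1078.

\bibitem{GoM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem{GJZ} F.~Grunewald, A.~Jaikin-Zapirain, and P.~A. Zalesskii,
\emph{Cohomological goodness and the profinite completion of Bianchi groups},
Duke Math.\ J.\ \textbf{144} (2008), 53--72.

\bibitem{HLP} S.~Hughes, C.~Llosa Isenrich, P.~Py, et al., \emph{Profinite
rigidity of K\"ahler groups: Riemann surfaces and aspherical spaces},
preprint, 2025.

\bibitem{HN} S.~Hughes and A.~Ng, \emph{Cobordism, spin structures, and
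profinite completions}, arXiv:2601.05706.

\bibitem{Jo} D.~Johnson, \emph{The structure of the Torelli group I: a finite
set of generators for $\cI$}, Ann.\ of Math.\ \textbf{118} (1983), 423--442.

\bibitem{KK} H.~Kammeyer and S.~Kionke, \emph{Adelic superrigidity and
profinitely solitary lattices}, Pacific J.\ Math.\ \textbf{313} (2021),
137--158.

\bibitem{KS} M.~Korkmaz and A.~I. Stipsicz, \emph{The second homology groups
of mapping class groups of orientable surfaces}, Math.\ Proc.\ Cambridge
Philos.\ Soc.\ \textbf{134} (2003), 479--489.

\bibitem{MS} G.~A. Margulis and G.~A. Soifer, \emph{Maximal subgroups of
infinite index in finitely generated linear groups}, J.~Algebra \textbf{69}
(1981), 1--23.

\bibitem{Me} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math.\
Ann.\ \textbf{201} (1973), 239--264.

\bibitem{MT} S.~Mochizuki and A.~Tamagawa, \emph{The algebraic and anabelian
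geometry of configuration spaces}, Hokkaido Math.\ J.\ \textbf{37} (2008),
75--131.

\bibitem{Mo} G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces},
Ann.\ of Math.\ Studies, vol.~78, Princeton University Press, 1973.

\bibitem{No} M.~V. Nori, \emph{On subgroups of $GL_n(\mathbb F_p)$}, Invent.\
Math.\ \textbf{88} (1987), 257--275.

\bibitem{Pu} A.~Putman, \emph{The Picard group of the moduli space of curves
with level structures}, Duke Math.\ J.\ \textbf{161} (2012), 623--674.

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SV} G.~A. Soifer and T.~N. Venkataramana, \emph{Finitely generated
profinitely dense free groups in higher rank semi-simple groups}, Transform.\
Groups \textbf{5} (2000), 93--100.

\bibitem{Th} W.~P. Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{55} (1976), 467--468.

\bibitem{Tu} V.~Turaev, \emph{On certain enumeration problems in
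two-dimensional topology}, Math.\ Res.\ Lett.\ \textbf{16} (2009), 515--529.

\bibitem{Vo} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in
Mathematics, vol.~288, Springer, 2021.

\bibitem{We} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense
subgroups of semi-simple algebraic groups}, Ann.\ of Math.\ \textbf{120}
(1984), 271--315.

\bibitem{WZ} H.~Wilton and P.~Zalesskii, \emph{Distinguishing geometries using
finite quotients}, Geom.\ Topol.\ \textbf{21} (2017), 345--384.

\end{thebibliography}

\end{document}
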